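# A short proof that $x^Ny^N$ is surjective on finite simple groups when $N$ is a product of two prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick, Liebeck, O'Brien, Shalev and Tiep proved that the word map $x^Ny^N$ is surjective on every finite non-abelian simple group when $N$ is a product of two prime powers. We give a short proof. The main step uses the sign of the Steinberg character to exchange one factorization into semisimple elements for another that avoids a given prime.

## 1. Introduction

For a set $\pi$ of primes, a *$\pi'$-element* is an element whose order is divisible by no prime in $\pi$. We give a new proof of the main theorem of [GLOST].

**Theorem.** *Let $S$ be a finite non-abelian simple group and $\pi$ a set of two primes. Then every element of $S$ is a product of two $\pi'$-elements. Consequently, if $N$ is a product of two prime powers, then $(x,y)\mapsto x^Ny^N$ is surjective on $S$.*

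The second assertion follows from the first, because an element of order prime to $N$ is an $N$th power.

**Previous work.** The case $N=2$ is in [LOST] and [GM]. The latter also treats prime powers and powers of $6$. The only proof of the full theorem that I know is the original one. The recent preprint [LWZ] on Thompson's conjecture gives one conjugacy class for each group, so it does not allow prescribed primes to be avoided.

The difficulty lies in the groups of Lie type, say in characteristic $p$. The proof in [GLOST] starts from theorems of Ellers–Gordeev [EG] and Guralnick–Tiep [GT]. These leave open the case $\pi=\{p,t\}$, where $t$ divides the order of one of the two elements constructed in [GT]. That case occupies Sections 3–6 of [GLOST]. It is settled there by an induction based on "unbreakable" elements, bounds for their centralizers, classifications of characters of small degree, estimates for Weil characters, and computer calculations.

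**What is new.** We start from the same two theorems and replace those four sections. If $g$ is not semisimple, then the Steinberg character sums to zero on every set $gC$, where $C$ is a conjugacy class. So if it takes a nonzero value on $gC$, it takes values of both signs. For the troublesome primes $t$, all semisimple elements of order divisible by $t$ have the *same* sign. Choosing the other sign avoids $t$.

This deals with all groups of Lie type except $B_n(q)$ and $C_n(q)$ with $n$ even (Sections 3–4). For those we use an exact formula with four terms if $n\ge4$, and the known character table if $n=2$ (Section 5). There is no induction on the rank and no new computer calculation, and we use no result proved in [GLOST].

The proof still depends on the classification of finite simple groups. Some of the published results we quote rest on character table computations, including the one for sporadic groups.

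The Steinberg character was applied to products of classes by Gow [Gow]. It was also used in [GMT], which shows that it is not constant on a product of two nontrivial semisimple classes.

## 2. Notation and quoted results

Let $\mathbf G$ be a simple simply connected algebraic group in characteristic $p$. Let $G$ be its group of fixed points under a Steinberg endomorphism, and assume $G$ is quasisimple. We call $S=G/Z(G)$ a simple group *of Lie type*. The Tits group is treated separately.

An element of $S$ is *semisimple* if its order is prime to $p$. It is *regular semisimple* if its centralizer has order prime to $p$; equivalently, the centralizer in $\mathbf G$ of a preimage is a maximal torus.

The Steinberg character $\mathrm{St}$ is an irreducible character of $S$, with
$$\mathrm{St}(g)=\begin{cases}\pm|C_S(g)|_p&\text{if $g$ is semisimple,}\\ 0&\text{otherwise.}\end{cases}$$
The sign depends only on the centralizer in $\mathbf G$ of a preimage of $g$ [Ca, 6.5.9].

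We use the following results for $S$ of Lie type.

**(A)** [EG, Corollary, p. 3661] *Every element of $S$ is a product of two $p$-elements.*

**(B)** [Gow, Theorem 2] *If $x,y\in S$ are regular semisimple, then $x^Sy^S$ contains every nontrivial semisimple element.*

**(C)** [GT, Theorem 1.1 and its proof in §2] *There are regular semisimple $x,y\in S$ with $x^Sy^S\supseteq S\setminus\{1\}$. For the groups listed below, $x$ and $y$ can be taken to have prime orders $r$ and $s$ as indicated.*

| Group | Multiplicative orders of $q$ modulo the two primes |
|---|---|
| $\mathrm{PSL}_n(q)$, $n\ge4$ | $n,\ n-1$ |
| $\mathrm{PSU}_n(q)$, $n\ge4$ | $n,\ n-1$ (here, orders of $-q$) |
| $B_n(q)$, $C_n(q)$, $n\ge3$ odd | $2n,\ n$ |
| $D_n(q)$, $n\ge4$ | $2n-2$, and whichever of $n,\ n-1$ is odd |
| ${}^2D_n(q)$, $n\ge4$ | $2n,\ 2n-2$ |
| ${}^2F_4(q)$, $q>8$ | $12,\ 6$ |
| $F_4(q)$ | $12,\ 8$ |
| $E_6(q)$ | $9,\ 8$ |
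| ${}^2E_6(q)$ | $18,\ 8$ |
| $E_7(q)$ | $18,\ 7$ |
| $E_8(q)$ | $24,\ 20$ |
| $\mathrm{PSL}_3(q)$, $G_2(q)$, $q\ge3$ | $3$, with $r=s$ |
| ${}^3D_4(q)$ | $12$, with $r=s$ |
| $\mathrm{PSU}_3(q)$, ${}^2G_2(q)$ | $6$, with $r=s$ |
| ${}^2B_2(q)$ | $4$, with $r=s$ |

The following groups are excluded from the table above. For them $r=s$ has the value shown.

| $\mathrm{SL}_6(2)$ | $\mathrm{SL}_7(2)$ | $\mathrm{SU}_4(2)$ | $\mathrm{Sp}_6(2)$, $\Omega_8^\pm(2)$ | ${}^2F_4(8)$ |
|---|---|---|---|---|
| $31$ | $127$ | $5$ | $7$ | $109$ |

For Suzuki and Ree groups, $q$ denotes an odd power of $2$ or $3$. For ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(8)$, see [GM, Theorems 7.1 and 7.3]. The result (C) builds on [MSW] and [GM], and its generic choices of primes are also tabulated in [GLOST, Table 1].

In every listed case, each of $r,s$ is odd and divides exactly one cyclotomic factor of the order formula, counted with multiplicity. Hence **the Sylow $r$- and $s$-subgroups are cyclic** [GLS, Theorem 4.10.2].

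## 3. The exchange argument

**Lemma 1.** *Let $\chi\ne1$ be a real-valued irreducible character of a finite group $H$. Let $H_+$ and $H_-$ be the sets on which $\chi$ is positive and negative, respectively.*

*(a) If $g=xy$ with $\chi(g)=0$ and $\chi(x)\chi(y)\ne0$, then $g\in H_\varepsilon H_\varepsilon$ for each sign $\varepsilon$.*

*(b) $H_+\subseteq H_-H_-$.*

*Proof.* Class sums act as scalars in an irreducible representation, and $\chi$ is real. So for all $g,y\in H$,
$$\frac1{|H|}\sum_{h\in H}\chi\big(g\,(y^h)^{-1}\big)=\frac{\chi(g)\chi(y)}{\chi(1)}.\tag{1}$$

(a) The sum in (1) is zero, and its term for $h=1$ is $\chi(x)\ne0$. Thus terms of both signs occur, and $g=x_1y^h$ for some $x_1\in H_\varepsilon$ and $h\in H$.

Now apply (1) with $x_1$ in place of $y$. It gives $\sum_{k\in H}\chi\big((x_1^k)^{-1}g\big)=0$, and the term for $k=1$ is $\chi(y^h)\neq0$. Hence $g=x_1^ky_1$ for some $k\in H$ and $y_1\in H_\varepsilon$.

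(b) Since $\chi$ sums to zero on $H$, there is some $y\in H_-$. For $g\in H_+$ the right side of (1) is negative. So $g(y^h)^{-1}\in H_-$ for some $h$. ∎

Now let $S$ be of Lie type and take $\chi=\mathrm{St}$. Then $S_+\cup S_-$ is the set of semisimple elements. Say that a prime $t\ne p$ *has sign $\varepsilon$* if every semisimple element of order divisible by $t$ lies in $S_\varepsilon$.

**Proposition 2.** *Suppose that $t$ has sign $\varepsilon$. If $\varepsilon=-$, suppose also that $S$ contains a regular semisimple $t'$-element. Then the Theorem holds for $S$ and $\pi=\{p,t\}$.*

*Proof.* The set $S_{-\varepsilon}$ consists of $\pi'$-elements. Let $1\neq g\in S$.

If $g$ is not semisimple, then $g\in S_{-\varepsilon}S_{-\varepsilon}$ by (C) and Lemma 1(a). If $g\in S_{-\varepsilon}$, write $g=g\cdot1$. If $g\in S_\varepsilon$, use Lemma 1(b) when $\varepsilon=+$, and (B) when $\varepsilon=-$. ∎

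**Lemma 3.** *Let $t$ be an odd prime. Suppose that $S$ has cyclic Sylow $t$-subgroups and a regular semisimple element of order $t$. Then $t$ has a sign $\varepsilon$, determined by $|S|_p\equiv\varepsilon1\pmod t$.*

*Proof.* All subgroups of order $t$ are conjugate, so all elements of order $t$ are regular. Let $g$ be semisimple, with a power $g_0$ of order $t$.

Pass to preimages. The centralizer of $g$ in $\mathbf G$ contains a maximal torus. It lies in the centralizer of $g_0$, which is a maximal torus. So the two centralizers are equal, and $\mathrm{St}(g)=\mathrm{St}(g_0)=\pm1$.

Finally, $\mathrm{St}(g_0)\equiv\mathrm{St}(1)=|S|_p\pmod t$. As $t$ is odd, this determines the sign. ∎

## 4. Most groups of Lie type

By (A), we may assume throughout Sections 4 and 5 that $\pi=\{p,t\}$ with $t\ne p$.

**The groups listed in (C).** If $t\notin\{r,s\}$, then (C) gives the Theorem. Otherwise $t$ has a sign by Lemma 3, and we need only check the extra hypothesis of Proposition 2.

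If $r\ne s$, then one of $x,y$ is a regular semisimple $t'$-element. Suppose that $r=s=t$.

- For $\mathrm{PSU}_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, a generator of a maximally split torus is regular. Its order divides $q^2-1$, so it is prime to $t$.
- In $\mathrm{SU}_4(2)$ the elements of order $9$ are self-centralizing [At], hence regular.
- In all other cases $|S|_p\equiv1\pmod t$, so the sign is $+$. Indeed, $|S|_p$ is $q^3$, $q^6$, $q^{12}$ for $\mathrm{PSL}_3(q)$, $G_2(q)$, ${}^3D_4(q)$. It is $2^{15}$, $2^{21}$, $2^9$, $2^{12}$, $8^{12}$ for $\mathrm{SL}_6(2)$, $\mathrm{SL}_7(2)$, $\mathrm{Sp}_6(2)$, $\Omega_8^\pm(2)$, ${}^2F_4(8)$.

**The groups $\mathrm{PSL}_2(q)$, $q\ge4$.** Put $d=\gcd(2,q-1)$. Every nontrivial semisimple element is regular. Either its order divides $(q-1)/d$ and its Steinberg value is $1$, or its order divides $(q+1)/d$ and its Steinberg value is $-1$. Both kinds occur, and the two numbers are coprime. So Proposition 2 applies to every $t$.

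We have $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$ and $\mathrm{PSp}_4(3)\cong\mathrm{SU}_4(2)$. Thus the only groups of Lie type that remain are those of the next section.

## 5. Types $B_n$ and $C_n$ with $n$ even

Let $G=\mathrm{Spin}_{2n+1}(q)$ or $\mathrm{Sp}_{2n}(q)$, with $n$ even, and with $q\ge4$ if $n=2$. Let $T\le G$ be a Coxeter torus, of order $q^n+1$. Its image in $S$ is cyclic of *odd* order
$$m=(q^n+1)/\gcd(2,q-1).$$

A *primitive prime divisor* of $q^e-1$ is a prime modulo which $q$ has order $e$. By Zsigmondy's theorem one exists whenever $e\ge3$ and $e\neq6$.

Let $r$ be any primitive prime divisor of $q^{2n}-1$. An element of $T$ of order $r$ has distinct eigenvalues on the natural module and is regular. The Sylow $r$-subgroups are cyclic. Also $|S|_p=q^{n^2}\equiv1\pmod r$, because $2n$ divides $n^2$. So $r$ has sign $+$ by Lemma 3. By Proposition 2, we may therefore assume that **$t$ is not a primitive prime divisor of $q^{2n}-1$**.

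Fix $1\ne g\in S$. For $\chi\in\mathrm{Irr}(S)$ put $a_\chi=\overline{\chi(g)}/\chi(1)$. Since $S$ is simple, $|a_\chi|<1$ for $\chi\ne1$. By the formula of Frobenius, $g\in x^Sy^S$ if and only if
$$F(x,y):=\sum_{\chi\in\mathrm{Irr}(S)}\chi(x)\chi(y)\,a_\chi\ne0.$$
We use the same letters for elements of $G$ and their images in $S$.

### 5.1. The case $n=2$

Here $S=\mathrm{PSp}_4(q)$. Every prime divisor of $m$ is a primitive prime divisor of $q^4-1$. So the set $X$ of nontrivial elements in the image of $T$ consists of $\pi'$-elements.

By the character tables [Sr], [En], the nontrivial irreducible characters of $S$ that do not vanish on $X$ are the following.

- The Steinberg character. It equals $1$ on $X$, and $|a_{\mathrm{St}}|\le q^{-2}$.
- Two unipotent characters, of degrees $q(q\pm1)^2/2$. Each is constant on $X$ with value $1$ or $-1$, and each has $|a_\chi|\le1/(q-1)$.
- $(m-1)/4$ characters of degree $(q^2-1)^2$. On $X$, each is a sum of four nontrivial linear characters of the torus. So its mean value on $X$ is $-4/(m-1)$.

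Hence the mean of $F(x,y)$ over $x,y\in X$ differs from $1$ by at most
$$\frac1{q^2}+\frac2{q-1}+\frac4{m-1}.$$
This equals $47/48$ for $q=4$, and is at most $\frac1{25}+\frac12+\frac13<1$ for $q\ge5$. So $g\in XX$.

### 5.2. The case $n\ge4$

Let $r$ and $s$ be primitive prime divisors of $q^{2n}-1$ and $q^{n-1}-1$, respectively. Fix $x\in T$ of order $r$. It is a $\pi'$-element, and we seek a $\pi'$-element $y$ with $F(x,y)\neq0$.

Deleting the last node of the Dynkin diagram gives a standard Levi subgroup $L_1\le G$ containing $\mathrm{SL}_n(q)$. Deleting the next-to-last node instead gives $L_2$, containing $\mathrm{SL}_{n-1}(q)\times\mathrm{SL}_2(q)$. We consider two kinds of element $y$:

1. $y=v\in L_1$, where $v$ lies in a Singer subgroup of $\mathrm{SL}_n(q)$ and has order greater than $q^{n/2}+1$.
2. $y=uz\in L_2$, where $u\in\mathrm{SL}_{n-1}(q)$ has order $s$ and $z\in\mathrm{SL}_2(q)$ is semisimple.

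Both $v$ and $u$ act irreducibly on the natural modules of their special linear groups.

Let $V$ be the reflection representation of the Weyl group $W$. For $0\le k\le n$, let $\chi_k$ be the principal series unipotent character labelled by $\Lambda^kV$. Thus $\chi_0=1$ and $\chi_n=\mathrm{St}$. Write $a_k=a_{\chi_k}$, and let $\sigma$ be the Steinberg character of $\mathrm{SL}_2(q)$.

**Lemma 4.** *With this notation,*
$$F(x,v)=1-a_n,\qquad F(x,uz)=(1-a_{n-1})-\sigma(z)(a_1-a_n).$$

The first formula, and the method of Step 2 below, go back to [MSW].

*Proof.* Let $(y,L)$ be $(v,L_1)$ or $(uz,L_2)$, and let $\mathbf L$ be the corresponding Levi subgroup of $\mathbf G$.

*Step 1: $C_{\mathbf G}(y)\le\mathbf L$, and every maximal torus of $G$ containing $y$ has order prime to $m$.*

No product of two eigenvalues of $v\in\mathrm{SL}_n(q)$, equal or not, is $1$. Otherwise the order of $v$ would divide $q^i+1$ for some $0\le i\le n/2$. The same holds for $u\in\mathrm{SL}_{n-1}(q)$, because $q$ has odd order modulo the odd prime $s$.

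The positive roots outside $\mathbf L_1$ are $e_i+e_j$, and $e_i$ or $2e_i$. Those outside $\mathbf L_2$ are the roots of these forms with $i,j<n$, together with $e_i\pm e_n$ for $i<n$. So, after diagonalizing in $\mathbf L$, no root outside $\mathbf L$ is trivial on $v$, respectively $u$.

Centralizers of semisimple elements of $\mathbf G$ are connected, and $u$ is a power of $uz$. Hence $C_{\mathbf G}(y)\le\mathbf L$. The maximal tori containing $y$ therefore have order $q^n-1$ or $(q^{n-1}-1)(q\pm1)$.

As $m$ is an odd divisor of $q^n+1$, it is prime to $q^n-1$, and hence to $q\pm1$. A common divisor of $m$ and $q^{n-1}-1$ divides $q+1$, so it equals $1$.

*Step 2: only the $\chi_k$ contribute.*

Suppose that $\chi\in\mathrm{Irr}(S)$ and $\chi(x)\chi(y)\ne0$. The characteristic function of a semisimple class is a combination of Deligne–Lusztig characters of the tori that meet it [Ca, 7.5.5]. So $\chi$ occurs in some $R_{T'}(\theta')$ with $y\in T'$. Since $x$ is regular, the same result gives
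$$\chi(x)=\sum_{\theta\in\mathrm{Irr}(T)}\theta(x)\,\langle\chi,R_T(\theta)\rangle.$$

Suppose that $\chi$ occurs in $R_T(\theta)$. Then $\theta$ is trivial on $Z(G)$, so its order divides $m$. Also $\theta$ is geometrically conjugate to $\theta'$ [Ca, 7.3.8], so it has the same order as $\theta'$. By Step 1, $\theta=1$. Thus $\chi$ is unipotent and $\chi(x)=\langle\chi,R_T(1)\rangle$.

Let $U$ be the unipotent radical of the standard parabolic subgroup with Levi factor $L$. By Step 1, $C_U(y)=1$, so every element of $yU$ is conjugate to $y$. Hence every character of $G$ agrees at $y$ with its Harish-Chandra restriction to $L$.

In particular, the Harish-Chandra restriction of $\chi$ is a nonzero sum of unipotent characters of $L$. These all lie in the principal series, since the components of $L$ have untwisted type $A$. So $\chi$ lies in the principal series too.

By Lusztig [Lu] (see also [Mi]), the principal series part of $R_T(1)$ for a Coxeter torus is $\sum_k(-1)^k\chi_k$. Therefore
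$$F(x,y)=\sum_{k=0}^n(-1)^k\chi_k(y)\,a_k.\tag{2}$$

*Step 3: the values $\chi_k(y)$.*

On the principal series, Harish-Chandra restriction corresponds to restriction from $W$ to the Weyl group of $L$ [CR, Theorem 70.24]. Let $P_j$ be the natural permutation module of the symmetric group $\mathfrak S_j$. Then
$$V|_{\mathfrak S_n}=P_n,\qquad V|_{\mathfrak S_{n-1}\times\mathfrak S_2}=P_{n-1}\oplus\mathrm{sgn}.$$
Here $\mathrm{sgn}$ is the sign character of $\mathfrak S_2$, which labels $\sigma$.

On an irreducible element of $\mathrm{SL}_j(q)$, the unipotent character labelled by $\psi\in\mathrm{Irr}(\mathfrak S_j)$ takes the value $\psi(c)$, where $c$ is a $j$-cycle [DM, §15.4]. For an indeterminate $Y$,
$$\sum_k(-Y)^k\,\mathrm{tr}(c,\Lambda^kP_j)=\det(1-Yc)=1-Y^j.$$
It follows that
$$\sum_k(-Y)^k\chi_k(v)=1-Y^n,\qquad \sum_k(-Y)^k\chi_k(uz)=(1-Y^{n-1})\big(1-\sigma(z)Y\big).$$
Substituting these coefficients in (2) proves the lemma. ∎

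We now choose $y$.

**Case 1: $t\ne s$ and $\{q,t\}\ne\{2,3\}$.** Then $q^2-1$ has a prime divisor $\ell\ne t$. Choose $z\in\mathrm{SL}_2(q)$ of order $\ell$ if $\ell$ is odd, and of order $4$ if $\ell=2$. Both $u$ and $uz$ are $\pi'$-elements.

We have $\sigma(1)=q$ and $\sigma(z)=\pm1$, while $1-a_{n-1}\ne0$. So by Lemma 4, $F(x,u)$ and $F(x,uz)$ cannot both vanish.

**Case 2: $t=s$ or $\{q,t\}=\{2,3\}$.** A Singer subgroup of $\mathrm{SL}_n(q)$ is cyclic of order $(q^n-1)/(q-1)$. Let $v$ generate its $t'$-part. If $|v|>q^{n/2}+1$, then $F(x,v)=1-a_n\ne0$ and we are done.

If $t=s$, then $v$ generates the whole Singer subgroup, so this inequality holds.

If $\{q,t\}=\{2,3\}$, the inequality says that the $t$-part of $q^n-1$ is less than $q^{n/2}-1$. That $t$-part is at most $3n/2$ for $q=2$, and at most $4n$ for $q=3$. So the inequality holds unless $(n,q)$ is $(4,2)$, $(6,2)$ or $(4,3)$.

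This leaves the four groups $\mathrm{Sp}_8(2)$, $\mathrm{Sp}_{12}(2)$, $\mathrm{PSp}_8(3)$ and $\Omega_9(3)$, with $\pi=\{2,3\}$. By [GM, Theorem 1.4], each has two classes of elements of order prime to $6$ whose product contains all nontrivial elements.

The Theorem is now proved for all groups of Lie type.

## 6. The remaining simple groups

**Alternating groups.** Since $A_5\cong\mathrm{PSL}_2(5)$, $A_6\cong\mathrm{PSL}_2(9)$ and $A_8\cong\mathrm{PSL}_4(2)$, we may take $S=A_n$ with $n=7$ or $n\ge9$.

Suppose that $2\in\pi$. As in [GLOST], we use Bertram's theorem [Be, Corollary 2.1]: every element of $A_n$ is a product of two $\ell$-cycles whenever $\lfloor3n/4\rfloor\le\ell\le n$. This range contains two consecutive odd integers. At least one of them is not divisible by the odd prime in $\pi$, and we take it as $\ell$.

Suppose that $2\notin\pi$. It suffices to write each $g\in A_n$ as a product of two $2$-elements. Every permutation is a product $ab$ with $a^2=b^2=1$, so write $g=ab$ in this way. If $a$ and $b$ are even, we are done. Otherwise both are odd.

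As $n\ge5$, the pigeonhole principle gives points $i\ne j$ such that each of $a,b$ fixes either both of them or neither. Put $\tau=(i\,j)$. Then $a\tau$ and $\tau b$ are even, and all their cycles have length $1$, $2$ or $4$. So $g=(a\tau)(\tau b)$ is the required factorization.

**Sporadic groups.** Let $\ell$ be an odd prime dividing $|S|$. Malcolm [Ma, Theorem 4.1] shows that every element of $S$ is a product of at most two elements of order $\ell$, with these exceptions:

- $\ell=3$ for $HS$, $Co_2$, $Co_3$ and the Baby Monster;
- $\ell\in\{3,5\}$ for $Fi_{22}$ and $Fi_{23}$.

The order of every sporadic group has at least three odd prime divisors. The first four exceptions still admit $\ell=5,7,11$, and the last two admit $\ell=7,11,13$. So in every case some admissible $\ell$ lies outside $\pi$.

**The Tits group $S={}^2F_4(2)'$.** Every nontrivial element is a product of two elements of order $13$ [GT, Lemma 2.12]. So we may assume that $13\in\pi$.

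The odd primes dividing $|S|$ are $3$, $5$ and $13$. The proportions of elements of order divisible by them are $7/27$, $3/25$ and $2/13$ [At]. If $2\notin\pi$, the set $X$ of $\pi'$-elements therefore has more than $|S|/2$ elements. Then $X$ meets $gX^{-1}$ for every $g$, so $S=XX$.

If $\pi=\{2,13\}$, apply Lemma 1 to $H={}^2F_4(2)$ and its Steinberg character. The elements of $H$ of odd order lie in $S$. Those of order divisible by $13$ have order $13$ and Steinberg value $1$. So $H_-$ consists of $\pi'$-elements of $S$. By Lemma 1, every element of $S$ lies in $H_-$ or in $H_-H_-$.

By the classification of finite simple groups, the Theorem follows. ∎
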